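\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\sm}{\setminus}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Chain}{\texttt{Chain}}
\newcommand{\kk}{\texorpdfstring{$k$}{k}}

\title{Finding Most Shattering Minimum Vertex Cuts\\ by Counting in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hua, Li, Park, and Saranurak (2024) showed how to list all minimum vertex cuts that leave at least three components (\emph{shredders}), and how to find a minimum vertex cut that leaves the most components, in $\bO(m+k^5n\log^4 n)$ time with high probability, where $k$ is the vertex connectivity. We give a short proof of both results. Our algorithm never returns a wrong answer and saves two logarithmic factors.

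The algorithm visits the vertices in random order. For each vertex, it lists a chain of minimum cuts separating that vertex from a root and from all earlier vertices. A shredder avoiding the root is listed exactly once for each component other than the root's, so it only remains to count repetitions. The proof uses no outside results except Menger's theorem and Nagamochi--Ibaraki sparsification. In particular, it needs no connectivity oracle.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $G$ be a connected undirected graph with $n$ vertices and $m$ edges. For a vertex set $S$, let $c(S)$ be the number of components of $G\sm S$. We call $S$ a \emph{separator} if $c(S)\ge2$ and a \emph{shredder} if $c(S)\ge3$, and we write \emph{$j$-separator} and \emph{$j$-shredder} when $|S|=j$. The smallest separators are the \emph{minimum vertex cuts}, and their size $k$ is the \emph{vertex connectivity} of $G$. We consider two problems:
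\begin{enumerate}
\item List the $k$-shredders of $G$.
\item Find a \emph{most shattering} minimum vertex cut, that is, a $k$-separator maximizing $c(S)$.
\end{enumerate}

\paragraph{History.}
The second problem comes from Jord\'an's work on connectivity augmentation \cite{Jor95}. Cheriyan and Thurimella \cite{CT99} solved both problems in $\bO(k^2n^2+k^3n^{3/2})$ time. Hua, Li, Park, and Saranurak \cite[Theorems 1.1 and 1.2]{HLPS24} reduced this to $\bO(m+k^5n\log^4n)$ with success probability $1-n^{-97}$. Their proof combines the algorithm of \cite{CT99}, the local flows of Forster et al.\ \cite{FNSYY20}, and Kosinas's connectivity oracle under vertex failures \cite{Kos23}. Later work has given new oracles for vertex cuts and vertex failures \cite{JPP25,LLPSW26} and a local algorithm for important separators \cite{ALLS26}, but we know of no other proof of these two theorems.

\paragraph{Our Contribution.}
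We prove both theorems, in a slightly stronger form, with one elementary algorithm.

\begin{thm}\label{thm:list}
There is a randomized algorithm that, given only $G$, runs in $\bO(m+k^5n\log^2n)$ time and, with probability at least $1-n^{-97}$, lists exactly the $k$-shredders $S$ of $G$, each with its value $c(S)$. Otherwise it reports failure.
\end{thm}

\begin{thm}\label{thm:shatter}
There is a randomized algorithm that, given only $G$, runs in $\bO(m+k^5n\log^2n)$ time and, with probability at least $1-n^{-97}$, returns a most shattering minimum vertex cut or correctly states that $G$ has no separator. Otherwise it reports failure.
\end{thm}

\paragraph{Technical Highlights.}
Our main idea is to obtain $c(S)$ from the number of times $S$ is listed. Finding a cut, verifying that it is a shredder, and counting its components then become a single task. To make this count exact, we select the cuts to list by a threshold rule that cannot skip a shredder.

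The other ingredients have earlier sources. Sending $k$ units of flow from each vertex to its predecessors in an ordering is Even's connectivity test \cite{Eve75}. Keeping augmenting searches short by ending them at random places is the idea behind \cite{FNSYY20}; we get this effect by making Even's ordering random. The description of minimum cuts as closed sets of a residual graph is due to Picard and Queyranne \cite{PQ80}. Walking along each flow path while resuming one search is taken from \cite{HLPS24}. Our only structural lemma on shredders rests on an observation of \cite{CT99}. We prove everything we use from these works.

\paragraph{Organization.}
Section~\ref{sec:overview} sketches the argument and Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:local} gives the local subroutine. Sections~\ref{sec:all} and~\ref{sec:shatter} prove the two theorems, and Section~\ref{sec:conclusion} concludes.

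\section{Technical Overview}\label{sec:overview}

\subsection{The Bottleneck}
A local search may find a cut $S$ while seeing only one component of $G\sm S$. It then cannot tell whether $S$ is a shredder. In \cite{HLPS24}, shredders are first divided into balanced and unbalanced ones. The sets that the local search leaves unverified are divided again by degree, and are resolved either by the oracle or by a second sampling algorithm. Counting components takes three further modifications, one of which uses the internal structure of the oracle. We avoid all of these steps, because no single search of ours has to recognize a shredder.

\subsection{Counting Components via Earliest Vertices}
Fix a root $r$ and an ordering $x_1,\dots,x_n$ of the vertices. Let $W_i$ consist of $r$, its neighbors, and $x_1,\dots,x_{i-1}$. If $r\notin S$, then $x_i$ lies in a component of $G\sm S$ avoiding $W_i$ exactly when $x_i$ is the earliest vertex of a component other than that of $r$. This happens for exactly $c(S)-1$ indices $i$. It therefore suffices to list, for each $i$, some $k$-separators between $x_i$ and $W_i$ that include all the shredders among them. Listing other separators is harmless, since each appears only once. Among any $k+1$ roots, one lies outside $S$.

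\subsection{Listing a Chain via Local Flow}
We find $k$ paths from $x_i$ to $W_i$ that share only $x_i$. We label each path vertex by the number of vertices it reaches in the residual graph, or by $\infty$ if it reaches $W_i$. For any threshold $t$ at least the label of $x_i$, the first vertices with label above $t$ on the $k$ paths form a cut. A shredder whose $x_i$-component is $Q$ appears at $t=|Q|$.

All this takes $2k$ searches, each of which stops on reaching $W_i$. For a random ordering they read $\bO(kn/i)$ distinct vertices in expectation, so the total time is a harmonic sum.

\section{Preliminaries}\label{sec:prelims}
Graphs are simple and given by adjacency lists. We assume that the input is connected, since otherwise the only minimum cut is $\varnothing$ and one graph traversal solves both problems. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. Let $N[X]=X\cup N(X)$ and $N[v]=N[\{v\}]$. A graph is \emph{$k$-connected} if $n>k$ and every separator has at least $k$ vertices. Paths are \emph{openly disjoint} if they meet only in their endpoints. By Menger's theorem, two nonadjacent vertices of a $k$-connected graph are joined by $k$ openly disjoint paths. The next two facts are immediate from the definitions.

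\begin{fact}\label{fact:side}
A connected vertex set that avoids $N(X)$ is either contained in $X$ or disjoint from $N[X]$.
\end{fact}

\begin{fact}\label{fact:full}
Let $G$ be $k$-connected. If $X\ne\varnothing$ and $N[X]\neq V$, then $|N(X)|\ge k$. In particular, if $S$ is a $k$-separator, then $N(Q)=S$ for every component $Q$ of $G\sm S$.
\end{fact}

Let $\kappa_G(u,v)$ be the maximum number of openly disjoint $u$--$v$ paths in $G$, where an edge $uv$ counts as one path. Like \cite{CT99,HLPS24}, we sparsify the input.

\begin{thm}[\cite{NI92}]\label{thm:NI}
In $\bO(m)$ time, the edges of $G$ can be partitioned into forests $F_1,F_2,\dots$ such that each graph $H_j=(V,F_1\cup\dots\cup F_j)$ satisfies $\kappa_{H_j}(u,v)\ge\min\{j,\kappa_G(u,v)\}$ for all $u\ne v$.
\end{thm}

\begin{cor}\label{cor:NI}
If $|S|<j$, then the components of $G\sm S$ and $H_j\sm S$ have the same vertex sets.
\end{cor}
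\begin{proof}
Otherwise some edge $uv$ of $G$ joins two components of $H_j\sm S$. Then $\kappa_{H_j}(u,v)\le|S|<j$. Also $\kappa_{H_j}(u,v)<\kappa_G(u,v)$, since $uv$ is an extra path. This contradicts Theorem~\ref{thm:NI}.
\end{proof}

\section{Locally Listing a Chain of \kk-Separators}\label{sec:local}
In this section, $k$ is any positive integer and $G$ is a $k$-connected union of $k+1$ forests. Fix a root $r$, a set $W\supseteq N[r]$, and a vertex $x\notin W$. We say that $S$ \emph{cuts $x$ off from $W$} if $x\notin S$ and the component of $G\sm S$ containing $x$ avoids $W$.

\begin{lem}\label{lem:local}
There is a deterministic algorithm $\Chain(x,W)$ that returns a set $\cL$ of $k$-separators with the following properties.
\begin{enumerate}
\item[(a)] Every $S\in\cL$ cuts $x$ off from $W$ and does not contain $r$.
\item[(b)] If a $k$-separator $S$ cuts $x$ off from $W$, then $\cL\neq\varnothing$. If moreover $S$ is a shredder, then $S\in\cL$.
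\item[(c)] Let $Z$ be the set of vertices that the algorithm reads. Then $|Z\cap W|\le2k$, $|\cL|\le|Z|$, and the running time is $\bO(k^2|Z|)$. The algorithm accesses $W$ only by testing membership of vertices it has already read.
\end{enumerate}
\end{lem}

We first prove the property of shredders that we need, then describe the algorithm, and then show that it is correct.

\subsection{Structure of Shredders}
Cheriyan and Thurimella \cite{CT99} observed that $k$ openly disjoint paths between two components of a $k$-shredder miss all its other components. This yields the following lemma. Non-crossing properties of this kind are well known for shredders; see \cite{Jor99,LN07}.

\begin{lem}\label{lem:nested}
Let $S$ be a $k$-shredder such that $x$ and $r$ lie in different components of $G\sm S$, and let $Q$ be the component of $x$. Suppose that $x\in X$, $r\notin N[X]$, and $|N(X)|=k$. If $X\cap S\ne\varnothing$, then $Q\subseteq X$.
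\end{lem}
\begin{proof}
Take $k$ openly disjoint paths from $x$ to $r$. Each of $S$ and $N(X)$ has size $k$ and separates $x$ from $r$, so it consists of exactly one inner vertex of each path.

Let $Q'$ be a component of $G\sm S$ containing neither $x$ nor $r$. A path visiting $Q'$ would meet $S$ twice. Hence $Q'$ avoids the paths, and so it avoids $N(X)$. Since $N(Q')=S$ meets $X$, the set $Q'$ meets $N[X]$. Fact~\ref{fact:side} gives $Q'\subseteq X$, and therefore $S\subseteq N[X]$.

Now let $y\in N(X)$. The part of its path strictly after $y$ avoids $N(X)$ and contains $r$. By Fact~\ref{fact:side} this part avoids $N[X]$, and hence $S$. So $y$ lies in $S$ or in the component of $r$. Thus $Q$ avoids $N(X)$. As $x\in Q\cap X$, Fact~\ref{fact:side} gives $Q\subseteq X$.
\end{proof}

\subsection{Algorithm and Runtime}
\paragraph{Flows.}
We store a flow as a map that sends each vertex other than $x$ on a flow path to its predecessor and fixes unused vertices. This is the classical encoding of disjoint paths as a bipartite matching.

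\begin{definition}[Flow, Residual Graph]
A \emph{$j$-flow} is a map $\varphi\colon V\to V$ with a set $T\subseteq W$ of size $j$ such that:
\begin{enumerate}
\item[(F1)] $\varphi(v)\in N[v]$ for all $v\in V$, and $\varphi(w)=w$ for all $w\in W\sm T$.
\item[(F2)] $x$ has $j+1$ preimages, the vertices of $T$ have none, and every other vertex has one.
\end{enumerate}
Its \emph{residual graph} $D_\varphi$ has an arc $u\to\varphi(v)$ for every $u\in V$ and $v\in N[u]$.
\end{definition}

The identity map with $T=\varnothing$ is a $0$-flow. Call a vertex set $X$ \emph{closed} if no arc of $D_\varphi$ leaves it, and \emph{admissible} if $x\in X$ and $X\cap W=\varnothing$. Since $N[r]\subseteq W$, every admissible set has $r\notin N[X]$, and so $|N(X)|\ge k$ by Fact~\ref{fact:full}.

\begin{lem}\label{lem:closed}
For a $j$-flow, an admissible set $X$ is closed if and only if $|N(X)|=j$.
\end{lem}
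\begin{proof}
The set $\varphi^{-1}(X)$ lies in $N[X]$ by (F1) and has size $|X|+j$ by (F2). By definition, $X$ is closed if and only if $N[X]\subseteq\varphi^{-1}(X)$. This is therefore equivalent to $|N[X]|=|X|+j$.
\end{proof}

\paragraph{Augmentation.}
Given a $j$-flow with $j<k$, search $D_\varphi$ from $x$. The set reachable from $x$ is closed, so it cannot be admissible by Lemma~\ref{lem:closed}. Hence the search finds a simple path $x=u_0\to u_1\to\dots\to u_h$ on which only $u_h$ is in $W$. For $1\le i\le h$, write $u_i=\varphi(v_i)$, where $v_i\in N[u_{i-1}]$ is the vertex through which the search reached $u_i$. The $v_i$ are distinct because the $u_i$ are, and $u_h\notin T$ because it has a preimage. To \emph{augment}, reset $\varphi(v_i)\gets u_{i-1}$ for all $i$ and add $u_h$ to $T$.

The result is a $(j+1)$-flow. For (F2), $x$ gains a preimage, $u_h$ loses its only one, and all other counts are unchanged. For (F1), each new value is in $N[v_i]$. Moreover, if $v_i$ was in $W\sm T$, then $v_i=u_i\in W$, so $v_i=u_h$, which is now in $T$.

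\paragraph{Paths.}
From now on, $\varphi$ is the $k$-flow obtained by $k$ augmentations. For $w\in T$, consider the sequence $w,\varphi(w),\varphi(\varphi(w)),\dots$. Since $w$ has no preimage, the first vertex to repeat has two preimages and must be $x$. Stopping at the first occurrence of $x$ and reversing the sequence gives a path $\pi_w$ from $x$ to $w$ in $G$. These $k$ paths share only $x$, because following unique preimages from any other vertex of $\pi_w$ ends at $w$.

\paragraph{Labels.}
Let $A(v)$ be the set of vertices reachable from $v$ in $D_\varphi$, including $v$. The \emph{label} of $v$ is
\[
a(v)=\begin{cases}|A(v)|&\text{if }A(v)\cap W=\varnothing,\\ \infty&\text{otherwise.}\end{cases}
\]
Since $v\to\varphi(v)$ is an arc, the sets $A(v)$ are nested along each $\pi_w$, growing from $x$ to $w$. In particular they all contain $x$, and one search, resumed from each vertex of $\pi_w$ in turn, computes all labels on $\pi_w$. Note that $a(w)=\infty$. For each integer $t\ge a(x)$, define
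\[
S_t=\{\text{the first vertex of $\pi_w$ with label greater than $t$} \mid w\in T\}.
\]
None of these vertices is $x$, so $|S_t|=k$. Algorithm~\ref{alg:chain} returns these sets.

\begin{algorithm}[!ht]
\caption{$\Chain(x,W)$}\label{alg:chain}
\begin{algorithmic}[1]
\State $\varphi\gets$ the identity map, $T\gets\varnothing$
\For{$k$ times}
  \State search $D_\varphi$ from $x$ until $W$ is reached, and augment
\EndFor
\For{each $w\in T$}
  \State begin a new search of $D_\varphi$ with no vertex marked
  \For{each vertex $v$ of $\pi_w$, from $x$ to $w$}
    \State resume the search from $v$, keeping all marks
    \If{$W$ is reached}
      \State give $v$ and the rest of $\pi_w$ the label $\infty$, and \textbf{break}
    \EndIf
    \State $a(v)\gets$ the number of marked vertices
  \EndFor
\EndFor
\State \textbf{return} $\cL=\{S_t\mid a(x)\le t<\infty\}$
\end{algorithmic}
\end{algorithm}

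\paragraph{Running Time.}
A search processes each marked vertex $u$ once, by \emph{reading} the vertices $v\in N[u]$ one at a time and marking $\varphi(v)$. It halts as soon as it marks a vertex of $W$, even in the middle of an adjacency list. The set $W$ is given as a Boolean array. The arrays for $\varphi$ and the marks are initialized once for all calls, and we undo our changes to them after use.

\begin{proof}[Proof of Lemma~\ref{lem:local}(c)]
At all times, $\varphi$ fixes every unread vertex and maps read vertices to read vertices. So all marked vertices and all path vertices have been read, and only these are tested for membership in $W$. By (F1), reading a vertex of $W\sm T$ halts the current search, and a vertex joins $T$ only after being read in this way. There are $2k$ searches, so $|Z\cap W|\le2k$.

A search scans only edges with both ends in $Z$, each at most twice. There are at most $(k+1)|Z|$ such edges, because $G$ is a union of $k+1$ forests. Thus the $2k$ searches take $\bO(k^2|Z|)$ time. The finite labels on the paths lie between $1$ and $|Z|$, so $|\cL|\le|Z|$. We produce the distinct sets $S_t$ in $\bO(k|Z|)$ time by increasing $t$ and advancing one pointer along each path.
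\end{proof}

\subsection{Correctness}
\begin{proof}[Proof of Lemma~\ref{lem:local}(a)]
For an integer $t\ge a(x)$, let $X=\{v\in V\mid a(v)\le t\}$. This set is admissible. It is closed because labels do not increase along arcs. Hence $|N(X)|=k$ by Lemma~\ref{lem:closed}. Each of the $k$ vertices of $S_t$ lies outside $X$ and follows a vertex of $X$ on its path, so $S_t=N(X)$. Since $r\notin N[X]$, the set $S_t$ is a $k$-separator avoiding $r$. The component of $x$ in $G\sm S_t$ lies in $X$, so it avoids $W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}(b)]
Let $Q$ be the component of $x$ in $G\sm S$. It is admissible and $N(Q)=S$, so $r\notin Q\cup S$, and $Q$ is closed by Lemma~\ref{lem:closed}. Hence $a(v)\le|Q|$ for every $v\in Q$. In particular $a(x)\le|Q|$, so $S_{|Q|}\in\cL$.

Suppose that $S$ is a shredder. On any path $\pi_w$, let $s$ be the first vertex outside $Q$, so that $s\in S$. We claim that $a(s)>|Q|$. This is clear if $a(s)=\infty$. Otherwise $A(s)$ is admissible and closed, so $|N(A(s))|=k$. Lemma~\ref{lem:nested} with $X=A(s)$ then gives $Q\cup\{s\}\subseteq A(s)$, proving the claim. Thus $s$ is the vertex that $\pi_w$ contributes to $S_{|Q|}$. It follows that $S_{|Q|}\subseteq S$, and equality holds since both sets have size $k$.
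\end{proof}

\section{Listing All \kk-Shredders}\label{sec:all}
We first treat a sparse graph with a known lower bound on its connectivity.

\begin{lem}\label{lem:all}
Given $k\ge1$ and a $k$-connected union $G$ of $k+1$ forests, Algorithm~\ref{alg:all} returns a list of $k$-separators $S$, each with its value $c(S)$. The list contains every $k$-shredder, and it is nonempty if $G$ has a $k$-separator. The expected running time is $\bO(k^4n\log n)$.
\end{lem}

\begin{algorithm}[!ht]
\caption{Listing $k$-shredders and counting their components}\label{alg:all}
\begin{algorithmic}[1]
\State $R\gets$ any $k+1$ vertices
\State $x_1,\dots,x_n\gets$ a uniformly random ordering of $V$
\For{each $r\in R$}
  \For{$i\gets1$ to $n$, skipping those $i$ with $x_i\in N[r]$}
    \State $\cL_{r,i}\gets\Chain(x_i,\ N[r]\cup\{x_1,\dots,x_{i-1}\})$
  \EndFor
\EndFor
\State \textbf{return} each $S\in\bigcup_{r,i}\cL_{r,i}$ with the value $\hat c(S)=1+\max_{r\in R}|\{i\mid S\in\cL_{r,i}\}|$
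\end{algorithmic}
\end{algorithm}

Randomness is needed only for the following estimate.

\begin{lem}\label{lem:random}
For fixed $r$ and $i$, the call computing $\cL_{r,i}$ reads at most $(2k+1)n/i$ distinct vertices in expectation.
\end{lem}
\begin{proof}
Condition on $x_i$, and assume that $x_i\notin N[r]$, since otherwise no call is made. Then $B=\{x_1,\dots,x_{i-1}\}$ is a uniformly random $(i-1)$-subset of $V\sm\{x_i\}$. When the call first reads a vertex other than $x_i$, reveal whether it is in $B$. After the call, reveal the remaining vertices in a fixed order.

By Lemma~\ref{lem:local}(c), the next vertex revealed is determined by the previous answers. Given those answers, all unrevealed vertices are equally likely to be in $B$. So the answers form a uniformly random arrangement of $i-1$ yeses and $n-i$ noes. The yeses divide the noes into $i$ possibly empty runs, each of expected length $(n-i)/i$ by symmetry. The call sees at most $2k$ yeses, again by Lemma~\ref{lem:local}(c), so it sees noes from at most the first $2k+1$ runs. Counting $x_i$ as well,
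\[
\mathbb{E}\,|Z|\le 1+2k+(2k+1)\frac{n-i}{i}=\frac{(2k+1)n}{i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:all}]
Suppose that $S\in\cL_{r,i}$. By Lemma~\ref{lem:local}(a), $S$ is a $k$-separator, $r\notin S$, and $x_i$ is the earliest vertex of a component of $G\sm S$ not containing $r$. For fixed $r$, this holds for at most $c(S)-1$ indices $i$. Hence $2\le\hat c(S)\le c(S)$ for every returned set. In particular, $\hat c(S)=c(S)$ if $c(S)=2$.

Conversely, let $S$ be any $k$-separator, and pick $r\in R\sm S$. Let $Q$ be one of the $c(S)-1$ components of $G\sm S$ not containing $r$, and let $x_i$ be its earliest vertex. Then $Q$ avoids $N[r]\cup\{x_1,\dots,x_{i-1}\}$. By Lemma~\ref{lem:local}(b), $\cL_{r,i}$ is nonempty, and it contains $S$ if $S$ is a shredder. Thus every $k$-shredder is returned, with $\hat c(S)=c(S)$.

For the running time, let $M$ be the sum of $|Z|$ over all calls. By Lemma~\ref{lem:local}(c), the calls take $\bO(k^2M)$ time and produce at most $M$ pairs $(S,r)$. Maintaining $W$ takes $\bO(n)$ time per root. To compute $\hat c$, sort each set $S$ and radix sort the pairs as $(k+1)$-tuples of vertices, in $\bO(k^2M+kn)$ time. Finally, Lemma~\ref{lem:random} gives
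\[
\mathbb{E}\,M\le(k+1)\sum_{i=1}^n\frac{(2k+1)n}{i}=\bO(k^2n\log n).\qedhere
\]
\end{proof}

It remains to sparsify the input and to find its vertex connectivity, which we again denote by $k$.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
If $G$ is complete, it has no separator and we stop. Otherwise compute the forests of Theorem~\ref{thm:NI}. In stages $\ell=1,2,\dots$, run Algorithm~\ref{alg:all} on $H_{\ell+1}$ with parameter $\ell$, until it returns a nonempty list. Output the sets in that list whose value is at least $3$.

Let $\ell\le k$. By Corollary~\ref{cor:NI}, $H_{\ell+1}$ is $\ell$-connected and has the same $\ell$-separators as $G$, with the same values $c(S)$. So Lemma~\ref{lem:all} applies. The list is empty for $\ell<k$. For $\ell=k$ it is nonempty, contains every $k$-shredder, and has correct values. Hence the output is correct.

To bound the worst-case time, abort a run in stage $\ell$ once it exceeds twice the $\bO(\ell^4n\log n)$ bound on its expected time, and retry with a fresh ordering. If $\lceil98\log_2n\rceil$ runs of one stage are aborted, report failure and stop. By Markov's inequality, each run is aborted with probability at most $1/2$. The failure probability is therefore at most $k\cdot n^{-98}\le n^{-97}$, and the total time is always
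\[
\bO(m)+\sum_{\ell=1}^k\bO(\ell^4n\log^2n)=\bO(m+k^5n\log^2n).\qedhere
\]
\end{proof}

\section{Most Shattering Minimum Vertex Cut}\label{sec:shatter}
\begin{proof}[Proof of Theorem~\ref{thm:shatter}]
Run the same algorithm, but return a set of largest value from the nonempty list of stage $k$. If $G$ has a $k$-shredder, then all $k$-shredders are in the list, so this set is optimal. Otherwise every $k$-separator has $c(S)=2$, and any set in the list is optimal.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}
Both theorems of \cite{HLPS24} follow from one local subroutine and a count of its outputs. If runs are never aborted, the algorithm always succeeds and takes $\bO(m+k^5n\log n)$ expected time. If $k$ is also given, only the last stage is needed, and this drops to $\bO(m+k^4n\log n)$.

The output is correct for every ordering of the vertices; the ordering affects only the running time. Can one choose the ordering and the searches deterministically so that the total time stays near-linear in $n$ and polynomial in $k$?

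\end{document}
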